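\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Long paths and cycles in subgraphs of the cube\\ with given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long proved that a subgraph of the cube $Q_n$ with minimum degree $d$ has a path
of length $2^d-1$, and conjectured that average degree $d$ is enough.

We prove this conjecture for all real $d$ above an absolute constant. For large
integers $d$ we also find a cycle of length at least $2^d$, under the weakest
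possible condition on the number of edges. For every $d\geq 2$ we find a cycle
longer than $2^{d-1}$. The exact results extend to Hamming graphs, which settles
Long's conjecture on the torus $C_3^n$ for large $d$.
\end{abstract}

\section{Introduction}

A theorem of Erd\H{o}s and Gallai \cite{eg} says that, for an integer $d\geq2$,
a graph $G$ with more than $d(|G|-1)/2$ edges has a cycle longer than $d$. Much
more should be true when $G$ lies in the cube $Q_n$, since a subgraph of $Q_n$
with average degree $d$ has at least $2^d$ vertices.

Long \cite{long} showed that a subgraph of $Q_n$ with \emph{minimum} degree
$d\geq 2$ has a path of length $2^d-1$ and a cycle of length at least $2^d$. For
average degree $d$ this gives a path of length $2^{d/2}-1$, and he conjectured
that the truth is again $2^d-1$. The best previous bound that we know of is due
to Haslegrave, Hu, Kim, Liu, Luan and Wang \cite{crux}. They found a cycle of
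length $2^{d-o(d)}$, and optimizing the parameter in their theorem gives
$\Omega(2^d/d)$. They also asked whether stability methods could give an exact
result.

Our main theorem proves Long's conjecture for large $d$.

\begin{thm}\label{main}
There is an absolute constant $d_0$ such that, for every real $d\geq d_0$ and
every $n$, each subgraph of $Q_n$ with average degree at least $d$ has a path of
length at least $2^d-1$.
\end{thm}

For integer $d$ the bound is attained by $Q_d$. For real $d$ some lower bound on
$d$ is necessary: the star $K_{1,4}$ has average degree $8/5$, and
$2^{8/5}-1>2$. We also obtain the analogue in the cube of the Erd\H{o}s--Gallai
theorem.

\begin{thm}\label{cycle}
For every integer $d\geq d_0$, each subgraph $G$ of $Q_n$ with more than
$d(|G|-1)/2$ edges has a cycle of length at least $2^d$.
\end{thm}

The condition on the edges is sharp. Delete a vertex from $Q_d$, and glue any
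number of copies of the result at one common vertex, using disjoint sets of
coordinates. This graph has exactly $d(|G|-1)/2$ edges, and all its cycles are
shorter than $2^d$.

Our proof does not decide the conjecture for the finitely many integers below
$d_0$. However, a short separate argument comes within a factor of two for
every $d$.

\begin{thm}\label{half}
For every real $d\geq2$, each subgraph $G$ of $Q_n$ with more than $d(|G|-1)/2$
edges has a cycle of length greater than $2^{d-1}$.
\end{thm}

We prove Theorems \ref{main} and \ref{cycle} in a more general setting. The
\emph{Hamming graph} $K_q^n$ has vertex set $[q]^n$, two vertices being adjacent
when they differ in a single coordinate. Thus $Q_n=K_2^n$ and $C_3^n=K_3^n$. A
\emph{subcube} of dimension $k$ is a copy of $K_q^k$ obtained by fixing $n-k$
coordinates.

\begin{thm}\label{hamming}
For every integer $q\geq2$ there is $r_0$ such that the following holds. Let
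$r\geq r_0$ be real, let $d=(q-1)r$, and let $G$ be a subgraph of $K_q^n$.
\begin{itemize}
\item[\emph{(i)}] If $G$ has average degree at least $d$, then it has a path of
length at least $q^r-1$. It has a path of length greater than $q^r-1$ unless one
of its components is a subcube of dimension $r$.
\item[\emph{(ii)}] If $G$ has more than $d(|G|-1)/2$ edges, then it has a cycle
of length at least $q^r-d$. If also $r$ is an integer, then it has a cycle of
length at least $q^r$.
\end{itemize}
\end{thm}

Long \cite[Section 8]{long} also conjectured that minimum degree $d$ in $C_3^n$
forces a path of length $3^{d/2}-1$. Here the bound of \cite{crux} is
$3^{d/2-o(d)}$. The case $q=3$ of Theorem \ref{hamming} proves this conjecture
for large $d$, assuming only average degree $d$.

Section 2 outlines the proofs and states the results that we quote. Theorem
\ref{half} is proved in Section 3 and Theorem \ref{hamming} in Sections 4--8.
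Section 9 discusses grids and the remaining cases.

\section{Overview}

Graphs are finite and, unless they arise as parts of a partition, non-empty. We
write $|G|$, $e(G)$ and $d(G)$ for the number of vertices, the number of edges
and the average degree of $G$, and $\cp$ for the Cartesian product. A
\emph{block} is a maximal $2$-connected subgraph or a bridge.

\begin{dfn}
For a connected graph $G$ with $|G|\geq2$, let $\lambda(G)$ be the largest
integer such that any two distinct vertices of $G$ are joined by a path with at
least $\lambda(G)$ vertices.
\end{dfn}

\begin{lem}\label{menger}
Let $G$ be $2$-connected, and let $J$ and $J'$ be connected subgraphs of $G$,
each with at least two vertices. Then $\lambda(G)\geq\lambda(J)$. If $J$ and
$J'$ are disjoint, then $G$ has a cycle of length at least
$\lambda(J)+\lambda(J')$.
\end{lem}

\begin{proof}
Given distinct $a,b\in G$, Menger's theorem provides two disjoint paths,
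possibly trivial, from $\{a,b\}$ to $J$, each meeting $J$ only in its last
vertex. Join their ends by a longest path in $J$. For the second statement take
two disjoint $J$--$J'$ paths, and join their ends in $J$ and in $J'$.
\end{proof}

The proof of Theorem \ref{half} starts as Long's proof does. We split $G$ into
two connected parts joined by a matching, and decompose each part into blocks.
Long then studies the endblocks. We instead use all the blocks and average over
the vertices, which removes nearly all the case analysis. The factor of two is
lost at the bottom of the induction.

For Theorem \ref{hamming} we build the cycle from pieces of the following kind.

\begin{dfn}
A \emph{tube} is a graph isomorphic to $P\cp K_q^6$, where $P$ is a path. The
copies of $K_q^6$ over the vertices of $P$ are its \emph{cells}. We write
$m=q^6$ for the number of vertices in a cell.
\end{dfn}

Tubes are Hamiltonian, and they can still be traversed almost completely after a
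few short paths have been routed across them. In Sections 4 and 5 we show that a
graph which is nearly extremal for the edge-isoperimetric inequality has a
nearly spanning tube.

Now suppose that $G$ has no long cycle. In Section 6 we pass to a well-connected
subgraph $H$ of almost the same average degree. This $H$ need not be nearly
extremal, but its intersections with suitable small subcubes are, so it can be
almost covered by tubes. In Section 7 we join these into a nearly spanning cycle
of $H$. As $G$ has no long cycle, $H$ must be close to a subcube after all. In
Section 8 we show that a minimal $G$ lies entirely inside this subcube, where
Section 5 gives the exact bound.

We quote two theorems.

\begin{thm}[{\cite[Theorem 1.2]{crux}}]\label{cruxthm}
Let $0<\alpha<1$, and let $G$ be a graph whose longest cycle has length $L$.
Then $G$ has a subgraph with average degree at least $\alpha d(G)$ and at most
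$16000L/(1-\alpha)$ vertices.
\end{thm}

\begin{thm}[Win \cite{win}]\label{winthm}
Let $k\geq3$ and let $F$ be a connected graph. If $F-S$ has at most
$(k-2)|S|+2$ components for every $S\subset V(F)$, then $F$ has a spanning tree
with maximum degree at most $k$.
\end{thm}

\section{Averaging over Blocks}

In this section logarithms are to base $2$.

\begin{thm}\label{blocks}
Let $G$ be a subgraph of $Q_n$ which is a single edge or is $2$-connected. If
$G\neq C_4$, then
\[
2e(G)\leq(|G|-1)\log(2\lambda(G)).
\]
\end{thm}

\begin{proof}
First note that a $2$-connected subgraph of $Q_n$ other than $C_4$ has
$\lambda\geq4$. Indeed, given distinct vertices $a$ and $b$, every vertex lies
on an $a$--$b$ path. If all such paths have at most three vertices, then every
other vertex is a common neighbour of $a$ and $b$. There are at most two of
these and there are no triangles, so the graph is $C_4$.

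We use induction on $|G|$. A single edge gives equality, so let $G$ be
$2$-connected. Put $\ell=\lambda(G)\geq4$, and choose distinct $a,b$ such that
no $a$--$b$ path has more than $\ell$ vertices.

We split $G$ as in \cite[Lemma 2.2]{long}. Take $i$ with $a_i\neq b_i$, and let
$B_0$ be the component containing $b$ of the subgraph induced on
$\{v:v_i=b_i\}$. Let $A$ be the component of $G-B_0$ containing $a$, and let
$B=G-A$. Then $A$ and $B$ are connected. The edges between them all have
direction $i$, so they form a matching $M$.

Root each block of $A$ at its vertex nearest to $a$ in $A$, and each block of
$B$ at its vertex nearest to $b$ in $B$. Every $u\notin\{a,b\}$ is a non-root
vertex of exactly one such block $J$. If $J\neq C_4$, put $x_u=\lambda(J)$. If
$J=C_4$, put $x_u=4$ when $u$ is adjacent to the root and $x_u=2$ otherwise.
These weights have three properties.
\begin{itemize}
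\item[(a)] Either $x_u=2$ or $4\leq x_u\leq\ell$. This follows from the first
paragraph and Lemma \ref{menger}.
\item[(b)] If $u\in A$ then $A$ has an $a$--$u$ path with at least $x_u$
vertices, and likewise for $B$ and $b$. To find it, go to the root of $J$ and
continue inside $J$.
\item[(c)] For each block $J$, the sum of $\log(2x_u)$ over its non-root
vertices is at least $2e(J)$. For $C_4$ the sum is $3+3+2=8$, and otherwise this
is the induction hypothesis.
\end{itemize}
Put $s_u=\log(\ell/x_u)\geq0$. By (c),
\[
2e(G)\leq(|G|-2)\log(2\ell)-\sum_{u\neq a,b}s_u+2|M|,
\]
so it is enough to prove that
\begin{equation}\label{pay}
2|M|\leq\log(2\ell)+\sum_{u\neq a,b}s_u.
\end{equation}

If $uv\in M$ avoids $a$ and $b$, then $x_u+x_v\leq\ell$ by (b). Hence
$x_ux_v\leq\ell^2/4$, that is, $s_u+s_v\geq2$. This proves (\ref{pay}) unless
two edges of $M$ meet $\{a,b\}$. Let these be $av$ and $ub$. By (b) we have
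$x_u,x_v\leq\ell-1$. We are done if $\log(2\ell)+s_u+s_v\geq4$, or equivalently
if
\[
\ell^3\geq8x_ux_v.
\]
For $\ell\geq6$ this holds because $\ell^3\geq8(\ell-1)^2$. By (a) it also holds
for $\ell=4$, and for $\ell=5$ unless $x_u=x_v=4$.

In the last case the block of $u$ has another non-root vertex $w$ with $x_w=4$.
A partner of $w$ in $M$ would be different from $b$, and so would give an
$a$--$b$ path with at least six vertices. Thus $w$ is unmatched, and we have not
yet used the term $s_w=\log(5/4)$. Since $5^3\cdot\frac54\geq8\cdot4\cdot4$,
inequality (\ref{pay}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
The blocks $J$ of $G$ partition its edges, and $\sum_J(|J|-1)\leq|G|-1$. So some
block has $2e(J)>d(|J|-1)$. It is not a bridge, as $d\geq2$. If $J=C_4$ then
$d<3$, and $J$ is the required cycle. Otherwise $\lambda(J)>2^{d-1}$ by Theorem
\ref{blocks}, and we close up a longest path between two adjacent vertices of
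$J$.
\end{proof}

\section{Stability}

From now on $q\geq2$ is fixed, logarithms and entropies are to base $q$, and
constants may depend on $q$ but never on $n$. For a subgraph $F$ of $K_q^n$ put
\[
\rho(F)=\frac{d(F)}{q-1}\qquad\text{and}\qquad\Delta(F)=\log|F|-\rho(F).
\]
A subcube of dimension $k$ has $\rho=k$ and $\Delta=0$. We first recall the
proof of the edge-isoperimetric inequality $\Delta(F)\geq0$ (see
\cite{harper,lindsey}), as we need its intermediate steps.

Fix a coordinate $i$, and split $F$ into induced subgraphs $F_1,\dots,F_q$
according to its value. Let $p_a=|F_a|/|F|$, let $h_i$ be the entropy of
$p=(p_1,\dots,p_q)$, and let $\sigma_i=\max_ap_a-\min_ap_a$. Let
$\rho_i=\rho_i(F)$ be the contribution to $\rho(F)$ of the edges in direction
$i$. Omitting empty parts, we have
\begin{equation}\label{split}
\Delta(F)=\sum_ap_a\Delta(F_a)+h_i-\rho_i.
\end{equation}
The edges between two parts form a matching, so
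\begin{equation}\label{psi}
\rho_i\leq\psi(p):=\frac2{q-1}\sum_{a<b}\min(p_a,p_b)
=1-\frac1{q-1}\sum_{a<b}|p_a-p_b|\leq1-\sigma_i.
\end{equation}
When sorted into decreasing order, $p$ is a convex combination of the uniform
distributions $u_j$ on $[j]$, for $1\leq j\leq q$. The function $\psi$ is linear
on sorted vectors, and $\psi(u_j)=(j-1)/(q-1)\leq\log j$, with strict inequality
for $1<j<q$. As entropy is strictly concave, we get $\psi(p)\leq h_i$, with
equality only if $p$ is uniform on $[q]$ or is a point mass.

Induction using (\ref{split}) now gives $\Delta(F)\geq0$, and therefore also
$h_i-\rho_i\leq\Delta(F)$. In terms of the number $\partial X$ of edges of
$K_q^j$ leaving a non-empty set $X$, the inequality reads
\begin{equation}\label{iso}
\partial X\geq(q-1)|X|\log(q^j/|X|).
\end{equation}
The right side is concave in $|X|$, and $(q-1)\log2\geq1$. Hence
\begin{equation}\label{weakiso}
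\partial X\geq\max\{|X|,(q-1)j\}\qquad\text{if }j\geq3\text{ and }
1\leq|X|\leq q^j/2.
\end{equation}
Finally, a vertex outside a subcube $Q$ has at most one neighbour in $Q$. So,
with $Y=V(F)\setminus V(Q)$,
\begin{equation}\label{outside}
|F|\rho(F)\leq|F\cap Q|\,\rho(F\cap Q)+|Y|\bigl(\rho(F[Y])+2\bigr),
\end{equation}
where a term for an empty graph is zero.

The next lemma says that $F$ is close to a subcube when $\Delta(F)$ is small.
For $q=2$ this was proved, in a sharper form, by Ellis \cite{ellis}. The
division of the coordinates into two types also appears in his proof. We give an
elementary argument which works for every $q$.

\begin{lem}\label{stability}
There is $\delta_1>0$ such that, if $F\subset K_q^n$ and
$\Delta(F)\leq\delta_1$, then some subcube $Q$ meeting $F$ satisfies
\[
\dim Q\leq\log|F|+4q\Delta(F)\qquad\text{and}\qquad
\rho(F\cap Q)\geq\log|F|-2\Delta(F).
\]
\end{lem}

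\begin{proof}
Since $1-h_i=O(\sigma_i^2)$, we can fix $0<\eta\leq q^{-4}$ such that
$\sigma_i\leq\eta$ implies $h_i\geq1-\sigma_i/2$. Call $i$ \emph{free} if
$\rho_i\geq1-\eta$, and \emph{frozen} if $\max_ap_a\geq1-\eta$. By (\ref{psi}),
a frozen coordinate has $\rho_i\leq2\eta$, while a free coordinate has
\[
\sigma_i\leq\eta\qquad\text{and}\qquad h_i-\rho_i\geq\sigma_i/2.
\]
By compactness and the equality cases of $\psi(p)\leq h_i$, there is
$0<\delta_1\leq\eta$ such that $h_i-\rho_i\leq\delta_1$ forces $i$ to be free or
frozen. So when $\Delta(F)\leq\delta_1$, every coordinate is of one of these
types.

\medskip
\noindent\textbf{Claim 1:} If $\Delta(F)\leq\delta_1$ and $F$ has at least $k$
free coordinates, then $k\leq\log|F|+4q\Delta(F)$.
\medskip

We use induction on $k$, the case $k=0$ being trivial. Split $F$ along a free
coordinate $i$. All the $p_a$ are at least $1/q-\eta\geq1/(2q)$. By
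(\ref{split}), some part has $\Delta(F_a)\leq\Delta(F)-\sigma_i/2$. Let $j$ be
another free coordinate of $F$. Since $\rho_j(F)=\sum_bp_b\rho_j(F_b)$ and each
$\rho_j(F_b)\leq1$, we have $\rho_j(F_a)\geq1-2q\eta>2\eta$. Thus $j$ is not
frozen in $F_a$, and so it is free there. Also $p_a\leq1/q+\sigma_i$, which
gives $\log|F_a|\leq\log|F|-1+2q\sigma_i$. By induction,
\[
k-1\leq\log|F_a|+4q\Delta(F_a)\leq\log|F|-1+4q\Delta(F).
\]
This proves the claim.

Now let $Q$ be any subcube, and let $y$ be the proportion of the vertices of $F$
lying outside it. If $0<y\leq q^{-3}$, then the isoperimetric inequality gives
$\rho(F[Y])\leq\log|F|-3$. So for $0\leq y\leq q^{-3}$, inequality
(\ref{outside}) gives
\begin{equation}\label{y}
\log|F|-\Delta(F)\leq(1-y)\rho(F\cap Q)+y(\log|F|-1).
\end{equation}
As $\rho(F\cap Q)\leq\log|F|$, we conclude that $y\leq q^{-3}$ implies
$y\leq\Delta(F)$.

Start with $Q=K_q^n$, and fix the frozen coordinates one at a time at their most
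common values in $F$. Each step increases $y$ by at most $\eta$, and
$\Delta(F)+\eta\leq q^{-3}$. So $y\leq\Delta(F)$ after every step. Claim 1
bounds the dimension of the final subcube, and (\ref{y}) gives
$\rho(F\cap Q)\geq\log|F|-\Delta(F)/(1-y)\geq\log|F|-2\Delta(F)$.
\end{proof}

\section{Tubes in Almost Complete Subcubes}

We use the standard facts that $K_q^j$ is edge-transitive, and is Hamiltonian
for $j\geq2$. The first assertion of the next lemma is a case of a theorem of
Batagelj and Pisanski \cite{bp}.

\begin{lem}\label{tree}
Let $T$ be a tree with maximum degree at most $4$, and let $C$ be a cycle of
length at least $8$. Then $T\cp C$ is Hamiltonian and
$\lambda(T\cp C)\geq(|T|-1)|C|$. In particular, every tube $U$ is Hamiltonian
and has $\lambda(U)\geq|U|-m$.
\end{lem}

\begin{proof}
Write $C_t$ for the copy of $C$ over $t\in T$. Suppose that a path or cycle uses
an edge $uv$ of $C_t$ and avoids $C_{t'}$, where $t'$ is a neighbour of $t$. We
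can replace $uv$ by a detour which steps from $u$ into $C_{t'}$, covers
$C_{t'}$, and returns to $v$. This spends one edge of $C_t$ and creates
$|C|-1\geq4$ edges in $C_{t'}$. Hence a path or cycle which has at least four
edges in each copy that it meets can be enlarged to cover all the other copies,
without changing its ends.

Starting from one copy of $C$ gives a Hamilton cycle. Given distinct vertices
$a$ and $b$, start instead from the following $a$--$b$ path. Visit the copies
along the path in $T$ from that of $a$ to that of $b$. Cover each copy before
the last completely, going round it in a direction that does not end at the
vertex corresponding to $b$. In the last copy take the longer arc to $b$.
\end{proof}

\begin{lem}\label{dense}
There is $0<\delta_2<1$ with the following property. If $k\geq20$ and
$G\subset K_q^k$ has $\rho(G)\geq k-\delta_2$, then $G$ contains a tube with at
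least $q^{\rho(G)}$ vertices. The inequality is strict unless $G=K_q^k$.
\end{lem}

\begin{proof}
For a subgraph $F$ of a given Hamming graph, let $D(F)$ count the pairs $(v,e)$
in which $v\in F$ and $e$ is an edge of the Hamming graph at $v$ that is missing
from $F$. Put $D=D(G)=(q-1)(k-\rho(G))|G|$. The number $z=D/((q-1)q^k)$ lies in
$[0,1)$, so by convexity
\[
q^{\rho(G)}\leq q^{k-z}\leq q^k\Bigl(1-\frac{q-1}{q}z\Bigr)=q^k-\frac Dq,
\]
with strict inequality if $D>0$. As $D=0$ only for $G=K_q^k$, it is enough to
find a tube with at least $q^k-D/q$ vertices.

Choose nine directions which together contribute at most $9D/k$ to $D$. Put
$j=k-9$, and write $K_q^k=K_q^j\cp K_q^9$ accordingly. Call $x\in K_q^j$
\emph{full} if $G$ contains all vertices and edges of the copy of $K_q^9$ over
$x$. Call it \emph{empty} if $G$ contains no vertex of this copy, and
\emph{partial} otherwise. Each partial vertex contributes to $D$ in one of the
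nine directions, so there are at most $9D/k$ of them.

Let $G^*\subset K_q^j$ be the graph on the full vertices in which $xy$ is an
edge when all $q^9$ edges over $xy$ lie in $G$. Then $G^*\cp K_q^9\subset G$. A
pair $(x,xy)$ counted by $D(G^*)$ either has $y$ partial or lies under a pair
counted by $D$. Hence
\[
D(G^*)\leq(q-1)j\cdot9D/k+D\leq9qD.
\]
Put $\theta=q^{-9q^{11}}$. We have $|G|\geq q^{k-\delta_2}$ and
$D\leq\delta_2q^{j+10}$. So, if $\delta_2$ is small enough, then
$|G^*|\geq q^j/2$ and $9qD\leq\theta q^j$.

Among the subgraphs $F$ of $G^*$ with $|F|\geq q^j/2$, choose one that minimizes
$D(F)$, and put $s=q^j-|F|$. Every edge of $K_q^j$ leaving $V(F)$ is counted by
$D(F)$. So (\ref{weakiso}) gives $s\leq D(F)\leq\theta q^j$, and then
(\ref{iso}) gives $s\log(1/\theta)\leq D(F)\leq9qD$. Therefore
\begin{equation}\label{size}
q^9|F|=q^k-q^9s\geq q^k-D/q.
\end{equation}

Let $X\subset V(F)$ with $1\leq|X|\leq q^j/3$, and suppose that $b$ edges of $F$
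leave $X$. Then $|F-X|\geq q^j/2$ and $D(F-X)\leq D(F)-(\partial X-b)+b$. By the
choice of $F$ and (\ref{weakiso}),
\begin{equation}\label{cut}
b\geq\partial X/2\geq(q-1)j/2.
\end{equation}
It follows that $F$ is connected. Otherwise it has a component $X$ with
$|X|\leq q^j/2$, and then $|X|\leq\partial X\leq D(F)<q^j/3$, contrary to
(\ref{cut}).

Now let $S\subset V(F)$. At most two components of $F-S$ have more than $q^j/3$
vertices. By (\ref{cut}), each of the others sends at least $(q-1)j/2$ edges to
$S$, so there are at most $2|S|$ of them. By Theorem \ref{winthm}, $F$ has a
spanning tree $T$ with maximum degree at most $4$. By Lemma \ref{tree},
$T\cp K_q^3$ has a Hamilton path $P$. Then $P\cp K_q^6$ is a tube in $G$ with
$q^9|F|$ vertices, and we are done by (\ref{size}).
\end{proof}

Put $\delta_0=\min\{\delta_1,\delta_2/(4q+2)\}$. Applying Lemma \ref{dense} to
the graph $F\cap Q$ from Lemma \ref{stability} gives the following.

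\begin{cor}\label{tube}
Suppose that $F\subset K_q^n$ has $\log|F|\geq21$ and
$\Delta(F)\leq\delta\leq\delta_0$. Then there is a subcube $Q$ with
$\dim Q\leq\log|F|+4q\delta$ such that $F\cap Q$ contains a tube with at least
$q^{-2\delta}|F|$ vertices.
\end{cor}

\section{Covering by Tubes}

Asymptotic notation below refers to $r\to\infty$, uniformly in $n$ and in the
graphs concerned. We first pass to a well-connected subgraph by maximizing a
corrected density, in the manner of Koml\'os and Szemer\'edi \cite{ks}.

\begin{lem}\label{expander}
Fix $0<\beta<1$ and let $r$ be large. Suppose that $G\subset K_q^n$ has
$\rho(G)\geq r$ and no cycle longer than $q^{r+1}$. Then $G$ has a subgraph $H$,
on $N$ vertices say, such that
\begin{itemize}
\item[\emph{(i)}] $\rho(H)\geq r-o(1)$ and $\log N\leq r+3\log r$;
\item[\emph{(ii)}] every vertex of $H$ has degree at least $d(H)/2$ in $H$;
\item[\emph{(iii)}] any two sets of at least $\beta N$ vertices of $H$ are
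joined by at least $N/r^3$ disjoint paths in $H$.
\end{itemize}
\end{lem}

\begin{proof}
Theorem \ref{cruxthm} with $\alpha=1-r^{-2}$ gives a subgraph $H_0$ with
$\rho(H_0)\geq r-1/r$ and $|H_0|\leq r^3q^r$. Choose $H\subset H_0$ to maximize
$\rho(H)-\frac1r\log|H|$. Since $\log N\geq\rho(H)$,
\[
\Bigl(1-\frac1r\Bigr)\rho(H)\geq\rho(H)-\frac{\log N}r
\geq r-1-\frac{1+3\log r}r.
\]
This gives (i). Deleting a vertex of degree less than $d(H)/2$ would increase
the average degree and decrease the order, so (ii) holds.

If (iii) fails, then by Menger's theorem the two sets are separated by fewer
than $N/r^3$ vertices. Thus $H=H_1\cup H_2$, where
$|H_1|+|H_2|\leq(1+r^{-3})N$ and $|H_1|,|H_2|\leq(1-\beta/2)N$. Put
$c=-\log(1-\beta/2)>0$. By the choice of $H$ we have
$\rho(H_i)\leq\rho(H)-c/r$. Counting edges gives
\[
\rho(H)\leq(1+r^{-3})(\rho(H)-c/r),
\]
which is false for large $r$, since $\rho(H)\leq2r$.
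\end{proof}

Here $\Delta(H)$ may be of order $\log r$, which is too large for Corollary
\ref{tube}. We reduce it by sharing it among many sets of coordinates. Entropy
is used in a similar way by Keevash and Long \cite{kl}.

\begin{lem}\label{cover}
Fix $\eps>0$, let $r$ be large, and put $R=\lceil r^7\rceil$. Then the graph $H$
of Lemma \ref{expander} contains disjoint tubes, each with exactly $R$ cells,
which cover at least $(1-\eps)N$ vertices.
\end{lem}

\begin{proof}
For $I\subset[n]$, the \emph{$I$-fibres} are the non-empty graphs $H\cap Q$,
where $Q$ is obtained by fixing all the coordinates outside $I$. Let
$Z(I)=\sum_F|F|\Delta(F)$, the sum being over the $I$-fibres. If $X$ is a
uniformly random vertex of $H$, then
\[
\sum_F|F|\log|F|=N\Ent(X_I\mid X_{[n]\setminus I}).
\]
For any partition $I_1,\dots,I_s$ of $[n]$, the chain rule gives
\[
\sum_{j=1}^s\Ent(X_{I_j}\mid X_{[n]\setminus I_j})
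\leq\sum_{j=1}^s\Ent(X_{I_j}\mid X_{I_1\cup\dots\cup I_{j-1}})=\log N.
\]
Every edge of $H$ lies in an $I_j$-fibre for exactly one $j$. Therefore
\[
\sum_{j=1}^sZ(I_j)\leq N\Delta(H)\leq4N\log r.
\]

Take $s=\lfloor\sqrt r\rfloor$, and assign the coordinates to the $s$ classes
uniformly and independently. By symmetry the expectation of $Z(I_1)$ is $o(N)$.
By Lemma \ref{expander}(i) and (ii), each vertex has edges in at least $r/3$
directions. The number of these directions that fall in $I_1$ is binomial with
mean at least $\sqrt r/3$. Call the vertex \emph{poor} if this number is less
than $\sqrt r/6$. By Chebyshev's inequality this has probability $o(1)$. So we
can fix $I=I_1$ such that $Z(I)=o(N)$ and only $o(N)$ vertices are poor.

Fix $0<\delta\leq\delta_0$ with $q^{-2\delta}\geq1-\eps/2$. Discard the fibres
with $\Delta(F)>\delta$, and those in which more than half of the vertices are
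poor. As the terms of $Z(I)$ are non-negative, we lose $o(N)$ vertices. Each
remaining fibre has $d(F)\geq\sqrt r/12$, so $\log|F|\geq\sqrt r/(12q)$. By
Corollary \ref{tube} it contains a tube with at least $(1-\eps/2)|F|$ vertices.
Cutting this into tubes of $R$ cells wastes fewer than $mR=o(|F|)$ vertices.
\end{proof}

\section{Joining the Tubes}

Almost spanning cycles are known to exist in nearly regular sublinear expanders
whose degree is a large enough power of $\log N$ \cite{lms,chs}. Our graph $H$
has average degree only about $(q-1)\log N$ and need not be nearly regular, so
we use the tubes instead. We order them by the depth-first search argument of
Ben-Eliezer, Krivelevich and Sudakov \cite{bks}.

\begin{prop}\label{approx}
Fix $0<\eps<1/14$ and let $r$ be large. Suppose that $G\subset K_q^n$ has
$\rho(G)\geq r$ and no cycle longer than $q^{r+1}$. Then $G$ has a subgraph $H$
with $\rho(H)\geq r-\eps$ which contains a cycle of length at least
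$(1-14\eps)|H|$.
\end{prop}

\begin{proof}
Take $H$ from Lemma \ref{expander} with $\beta=\eps^2/2$, and take the tubes
from Lemma \ref{cover}. If there are $t$ tubes then $(1-\eps)N\leq mRt\leq N$,
so $t\to\infty$. Put $g=\lceil\eps t\rceil$. Call the first
$\lceil\eps R\rceil$ cells of a tube its \emph{head}, and the last
$\lceil\eps R\rceil$ cells its \emph{tail}.

A \emph{connector} from a tube $U$ to another tube $U'$ is a path in $H$ which
\begin{itemize}
\item has at most $2r^3$ vertices, with at most seven in any one cell;
\item meets the tail of $U$ exactly in its first vertex, and the head of $U'$
exactly in its last vertex.
\end{itemize}
Two connectors are \emph{independent} if they are disjoint and no cell meets
both.

\medskip
\noindent\textbf{Claim 2:} Suppose that at most $t$ connectors are given, and
that $\mathcal A$ and $\mathcal B$ are disjoint families of at least $g$ tubes
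each. Then some connector from a member of $\mathcal A$ to a member of
$\mathcal B$ is independent of all the given ones.
\medskip

Form $H'$ from $H$ by deleting the given connectors and all the cells that they
meet. This removes at most $2r^3mt\leq N/(2r^3)$ vertices. Let $X$ be the union
of the tails in $\mathcal A$, and $Y$ the union of the heads in $\mathcal B$.
Both have at least $\eps^2mRt\geq\beta N$ vertices. By Lemma
\ref{expander}(iii), $H'$ contains at least $N/(2r^3)$ disjoint $X$--$Y$ paths.
So a shortest $X$--$Y$ path in $H'$ has at most $2r^3$ vertices. It meets $X$
and $Y$ only in its ends. Each cell that it meets lies wholly in $H'$ and has
diameter six, so contains at most seven of its vertices. This proves the claim.

We now run the search. At any time each tube is \emph{unvisited}, on a
\emph{stack}, or \emph{finished}, and initially all are unvisited. If the stack
is empty, push an unvisited tube onto it. Otherwise look for a connector from
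the top tube to an unvisited tube which is independent of all the connectors
chosen so far. If there is one, choose it and push the new tube. If not, remove
the top tube and declare it finished. Chosen connectors are never released, and
there are always fewer than $t$ of them.

Stop when exactly $g$ tubes are unvisited. No connector from a finished tube to
an unvisited one is independent of all the chosen ones. So by Claim 2 fewer than
$g$ tubes are finished, and the stack holds more than $t-2g$ tubes. Apply Claim
2 once more, to the top $g$ and the bottom $g$ tubes of the stack. We obtain a
cyclic sequence of at least $t-4g$ tubes, with pairwise independent connectors
from each tube to the next. Let $W$ be the set of vertices of these connectors.

Each cell $C$ contains at most seven vertices of $W$, and $C-W$ has a component
$C^\circ$ with more than $m/2$ vertices. For otherwise (\ref{weakiso}), applied
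to each component, would give $m-7\leq7\cdot6(q-1)$, which is false. Consecutive
cells of a tube are joined by a perfect matching, so their large components are
joined by an edge.

Let $U$ be a tube in the sequence, with cells $C_1,\dots,C_R$. Suppose that its
incoming connector ends at $x\in C_i$ and its outgoing connector starts at
$y\in C_j$. Then $i<j$, and by independence $C_i^\circ=C_i-x$ and
$C_j^\circ=C_j-y$. We build an $x$--$y$ path with interior in $U-W$. Step from
$x$ into $C_i^\circ$. On entering $C_l^\circ$ with $l<j$, proceed as follows.
\begin{itemize}
\item If neither $C_l$ nor $C_{l+1}$ meets $W$, follow a Hamilton path of $C_l$
and step into $C_{l+1}$.
\item Otherwise move inside $C_l^\circ$ to an edge leading to $C_{l+1}^\circ$,
and cross it.
\end{itemize}
Finally, move inside $C_j^\circ$ to a neighbour of $y$ and step to $y$.

These paths and the connectors form a cycle. At most $2r^3t$ cells meet $W$, and
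each of them causes the second rule to be used at most twice. So the length of
the cycle is at least
\[
m\Bigl((t-4g)(R-2\lceil\eps R\rceil)-4r^3t\Bigr)
\geq(1-13\eps)mRt\geq(1-14\eps)N.\qedhere
\]
\end{proof}

Since $|H|\geq q^{\rho(H)}$, we already have the correct asymptotic bound.

\begin{cor}\label{asymptotic}
Every $G\subset K_q^n$ with $\rho(G)\geq r$ has a cycle of length at least
$(1-o(1))q^r$.
\end{cor}

\section{The Exact Bound}

\begin{proof}[Proof of Theorem \ref{hamming}]
Fix $0<\delta\leq\delta_0$ with $q^{-3\delta}\geq1-q^{-2}/8$, and let $r$ be
large. We treat the two parts together.

For (i), let $G'$ be a minimal subgraph of $G$ with $2e(G')\geq d|G'|$. Then
$G'$ is connected. We may assume that $G$ has no path with more than $q^r$
vertices.

For (ii), let $G'$ be a minimal subgraph of $G$ with $2e(G')>d(|G'|-1)$. Some
block of $G'$ satisfies the same inequality, so $G'$ is $2$-connected. We may
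assume that $G$ has no cycle longer than $q^r$.

In both cases $G'$ has no cycle longer than $q^r$, and
$\rho(G')\geq r-r/|G'|\geq r/2$. Thus $|G'|\geq q^{r/2}$, and so
$\rho(G')\geq r-\delta/4$. Apply Proposition \ref{approx} with $r-\delta/4$ in
place of $r$, and with $\eps$ small in terms of $\delta$. We obtain
$H\subset G'$ with
\[
r-\delta/2\leq\rho(H)\leq\log|H|\leq r+\delta/2,
\]
where the last inequality holds because $(1-14\eps)|H|\leq q^r$. By Corollary
\ref{tube}, there are a subcube $Q$ of dimension $k$ and a tube
$U\subset G'\cap Q$ with
\begin{equation}\label{QU}
r-3\delta\leq k\leq r+(4q+1)\delta\qquad\text{and}\qquad
|U|\geq q^{r-3\delta}\geq q^r-q^{r-2}/8.
\end{equation}

\medskip
\noindent\textbf{Claim 3:} $G'\subset Q$.
\medskip

Suppose that $Y=V(G')\setminus V(Q)$ is non-empty. In both cases the minimality
of $G'$ gives $2e(G')-2e(G'\cap Q)>d|Y|$. By (\ref{outside}) we have
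$\rho(G'[Y])>r-2$. So by Corollary \ref{asymptotic}, $G'[Y]$ contains a cycle
$C$ of length at least $q^{r-2}/2$.

In case (i), join $C$ to a Hamilton cycle of $U$ by a shortest path in $G'$.
This gives a path with at least $|U|+|C|>q^r$ vertices. In case (ii), Lemmas
\ref{menger} and \ref{tree} give a cycle of length at least
\[
\lambda(U)+\lambda(C)\geq|U|-m+|C|/2\geq q^r+q^{r-2}/8-m>q^r.
\]
Either way we have a contradiction, and the claim follows.

Now $\rho(G')\geq k-(4q+2)\delta\geq k-\delta_2$. By Lemmas \ref{dense} and
\ref{tree}, $G'$ has a cycle of length at least $q^{\rho(G')}$, and the
inequality is strict unless $G'=Q$.

In case (i) this gives a path with at least $q^r$ vertices. We assumed that no
path has more, so $G'=Q$ and $k=r$. An edge of $G$ leaving $Q$ would extend a
Hamilton path of $Q$. Hence $Q$ is a component of $G$, which proves (i).

In case (ii), (\ref{QU}) gives $|G'|\geq\frac{31}{32}q^r$. As
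$\ln q\leq(q-1)\ln2$, our cycle has length at least
\[
q^{r-r/|G'|}\geq q^r-\frac{q^r}{|G'|}\,r\ln q\geq q^r-d.
\]

Finally, suppose in case (ii) that $r$ is an integer. Then $k=r$ by (\ref{QU}),
so $Q$ is $d$-regular, and
\[
\sum_{v\in G'}\bigl(d-d_{G'}(v)\bigr)=d|G'|-2e(G')<d.
\]
By (\ref{weakiso}), at least $d$ edges leave any non-empty proper subset of
$V(Q)$. So $G'$ spans $Q$ and misses fewer than $d/2$ of its edges. Apply a
uniformly random automorphism of $Q$ to a fixed Hamilton cycle. The image
contains each edge with probability $2/d$, so the expected number of its edges
missing from $G'$ is less than one. Thus $G'$ contains a Hamilton cycle of $Q$,
which has length $q^r$.
\end{proof}

Taking $q=2$ gives Theorems \ref{main} and \ref{cycle}.

\section{Generalizations}

Paths and even cycles are subgraphs of cubes, and hence so are their Cartesian
products. As our bounds do not depend on $n$, we obtain the following.

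\begin{cor}
Theorems \ref{main}, \ref{cycle} and \ref{half} hold for finite subgraphs of the
grid $\mathbb Z^n$, and for subgraphs of the torus $C_{2k}^n$ for every
$k\geq2$.
\end{cor}

The value of $d_0$ given by our proof is very large. For integers $d<d_0$,
Theorem \ref{half} leaves a gap of a factor of two. We expect the following
strengthening of the integer case of Long's conjecture.

\begin{conjecture}
The conclusion of Theorem \ref{cycle} holds for every integer $d\geq2$.
\end{conjecture}

\end{document}
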